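# Dynamical detection of topological charges by a single quench

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the topology of a gapped Bloch Hamiltonian can be read from one quench and the time trace of one observable, without assuming a Dirac form. The topological charges sit at momenta where $n$ occupied bands are orthogonal to the initial state, and they add up to the $n$th Chern class. In a generic weak on-site field they appear as vortices shared by the oscillation amplitudes. Given the direction of the energy axis at one momentum, a single quench determines all Chern classes in every dimension, unless the observable has rank one up to a constant. In that case, which includes all two-band models, two quenches are necessary and sufficient. One quench also determines the winding number of chiral phases in every odd dimension $d\ge3$, and two determine the entire Hamiltonian up to its trace.

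*Introduction.—* A quench from a trivial state converts band topology into patterns of the subsequent spin dynamics [1,2]. The theory is most complete for Dirac Hamiltonians $\sum_{i=0}^d h_i(\mathbf k)\gamma_i$ with anticommuting $\gamma_i$. Their invariant follows from one quench if $d+1$ spin components are measured [2]. Zhang, Zhang and Liu [3] showed that one component suffices if $d+1$ quenches are made, by locating the zeros of the spin-orbit field and adding their charges. Later work allowed shallow quenches [4], simplified the measurement by dimension reduction [5,6], and reached the $\mathbb Z_2$ classes [7]. In these schemes the number of settings, meaning pairs of an initial state and an observable, grows with $d$.

Beyond the Dirac form there is a block reduction near band inversions [2], a treatment of particular layered models [8], and a two-dimensional invariant built from the full evolution operator [9]. A recent scheme for one-dimensional non-Abelian phases uses one quench per orbital [10]. Two-band tomography [11] starts from the topological state itself. Chern numbers have also been extracted from vortices of measured eigenvectors, which requires their complex components or the ratios of these [12].

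In this letter we remove the Dirac assumption and find the smallest number of quenches that determines the Chern classes. It is one or two, whatever the dimension and the number of bands. Compared with Ref. [3], we use two additional resources: the oscillating part of the signal, and a weak momentum-independent field. Full proofs are given in the Supplementary Information.

*Generic model.—* Let $H(\mathbf k)$ be an $N\times N$ Hermitian matrix, real-analytic on the Brillouin torus $T^d$. This covers finite-range and exponentially decaying hopping. The lowest $r$ bands are separated from the others by a direct gap of at least $\Delta>0$. Bands on the same side of the gap may cross or coincide.

The post-quench Hamiltonian is
$$M(\mathbf k)=H(\mathbf k)+V,\qquad \|V\|<\Delta/2, \tag{1}$$
with $V$ a constant Hermitian matrix. The gap stays open as $V$ is turned on, so $M$ and $H$ have the same Chern classes. Our statements hold for *every* $H$ and *almost every* $V$ in Lebesgue measure, so $V$ may be arbitrarily weak. Some such condition is unavoidable. If $H$ splits into two fixed blocks and the initial state lies in one, the other block does not affect the dynamics.

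Let $E_1\le\dots\le E_N$ and $u_j$ be the eigenvalues and eigenvectors of $M$. Let $P$ project onto the occupied bundle $\mathcal E$, with the convention $c_1=\frac{i}{2\pi}\mathrm{tr}\,P\,dP\wedge dP$. The class $c_n(\mathcal E)$ is fixed by its integrals over the $2n$-dimensional coordinate subtori, and it vanishes for $n>r$. The Chern numbers $\mathrm{Ch}_n=\int \mathrm{ch}_n$ follow from these classes. For example, $\mathrm{Ch}_2=\int(c_1^2/2-c_2)$.

Fix a unit vector $b$ and put $\beta_j=\langle u_j|b\rangle$. We call band $j$ *dark* where $\beta_j=0$. On a torus $T^{2n}$ with $n\le r$, a *monopole* is a momentum $\boldsymbol\varrho$ at which
$$Pb,\ MPb,\ \dots,\ M^{r-n}Pb$$
are linearly dependent. If the occupied levels are simple, this means that at least $n$ of them are dark.

A monopole is *regular* if the occupied levels are simple, the dark ones form a set $J$ of exactly $n$ elements, and the following Jacobian is nonzero. Its charge is
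$$\mathcal C(\boldsymbol\varrho)=\operatorname{sgn}\det\frac{\partial(\mathrm{Re}\,\beta_j,\mathrm{Im}\,\beta_j)_{j\in J}}{\partial(k_1,\dots,k_{2n})}. \tag{2}$$
Multiplying each $\beta_j$ by a smooth nonvanishing function leaves this sign unchanged. In particular it is gauge independent.

**Theorem 1.** *For almost every $V$ all monopoles are regular. Whenever they are,*
$$\int_{T^{2n}}c_n(\mathcal E)=\sum_{\boldsymbol\varrho}\mathcal C(\boldsymbol\varrho). \tag{3}$$

For one band this is Kohmoto's count of wave-function zeros [13], used in various forms in Refs. [12,14–16]. The description of $c_n$ by linearly dependent sections is also classical [17]. Here the sections are generated by the dynamics of a single state, which is what makes them observable.

*Dynamical detection of the topological charges.—* We prepare the state $b$ at every momentum, evolve with $M$, and record a Hermitian observable $O$ that is not a multiple of the identity. The signal is
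$$s(\mathbf k,t)=\sum_{l,j}X_{lj}\,e^{i(E_l-E_j)t},\qquad X_{lj}=\bar\beta_l\,O_{lj}\,\beta_j, \tag{4}$$
where $O_{lj}=\langle u_l|O|u_j\rangle$. Time averages alone cannot solve the multiband problem. They depend only on the unordered set of eigenprojectors, so they do not change when an occupied and an empty band exchange energies.

One ambiguity survives in the full signal. Choose a basis in which $O$ and $b$ are real. Then the *mirror* Hamiltonian $-\bar M$ gives the same signal as $M$. With $M_0$ the traceless part of $M$, define
$$\tau=\mathrm{tr}\,M_0^3\quad(N\ge3),\qquad \tau=\langle b|M_0|b\rangle\quad(N=2).$$
The mirror reverses $\tau$. We call the sign of $\tau$, at any one momentum where it is nonzero, the *orientation bit*. It plays the role of $\operatorname{sgn}h_0$, which enters the dynamical field of Ref. [3] as an input.

The number of quenches is controlled by
$$\kappa=\min_{c\in\mathbb R}\operatorname{rank}(O-c).$$
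Note that $\kappa\ge2$ requires $N\ge3$.

**Theorem 2.** *Fix $H$, $O$ and $b$, and suppose the orientation bit is given. For almost every $V$:*

*(a) If $\kappa\ge2$, the signal of the single quench from $b$ determines all Chern classes of $\mathcal E$.*

*(b) If $\kappa=1$, they are determined by two quenches, from $b$ and from any unit vector $\psi$ with $0<|\langle b|\psi\rangle|<1$.*

*(c) If $\kappa=1$, one quench does not suffice. Every $M$ has a partner with the same signal, the same orientation bit and the opposite $c_1$.*

*The procedures in (a) and (b) use neither $V$ nor the matrix elements of $O$.*

At half filling the mirror multiplies $\mathrm{Ch}_n$ by $(-1)^{n+1}$. The bit is then unnecessary for odd $n$, including the usual Chern number. For even $n$ it supplies the overall sign, which the single signal cannot give.

The mechanism is visible in Eq. (4). A zero of $\beta_j$ is a vortex of *all* $N-1$ amplitudes $X_{lj}$ with $l\ne j$. For $\kappa\geq2$, a common zero with any other cause has higher codimension. In two dimensions the rule is therefore simple: for each occupied band, find the points where all of its amplitudes vanish together, and add the vorticities of $X_{Nj}$ there. In $2n$ dimensions the monopoles are the intersections of $n$ such vortex sheets, and their charges are read from the dynamical field $\Theta_j=X_{Nj}$, $j\in J$.

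For $O=|o\rangle\langle o|$, the zeros of $\langle o|u_j\rangle$ imitate dark points. A second quench cures this, because $O$ cancels from the ratio of the two sets of amplitudes.

In odd dimensions we consider chiral Hamiltonians with $N=2r$,
$$H=\begin{pmatrix}0&q\\q^\dagger&0\end{pmatrix},\qquad S=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Their invariant is the winding number $\nu[q]\propto\int\mathrm{tr}(q^{-1}dq)^d$. From now on $V$ is assumed known. It breaks the symmetry in a controlled way.

**Theorem 3.** *Let $d\ge3$ be odd, and let $b$ be any state with $Sb=b$. For every chiral $H$ and almost every $V$, the signal of $O=S$ after the single quench from $b$ determines $\nu[q]$. No orientation bit is needed.*

The next result covers $d=1$, as well as $\mathbb Z_2$ and crystalline invariants.

**Theorem 4.** *Let $O$ be known and have a simple spectrum. Let $b$ be its lowest eigenvector, and let $\psi$ overlap all of its eigenvectors. For every $H$ and almost every $V$, the quenches from $b$ and $\psi$, together with the orientation bit, determine the traceless part of $H(\mathbf k)$ at all $\mathbf k$. If $H$ is chiral and $[O,S]=0$, the bit is not needed.*

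*Application to two models.—* First take the spin-$F$ quantum anomalous Hall model $H=\mathbf h\cdot\mathbf F$, with
$$\mathbf h=(t_{\rm so}\sin k_x,\ t_{\rm so}\sin k_y,\ m_z-t_0\cos k_x-t_0\cos k_y),$$
and fill the lowest band.

For $F=1/2$, $V=0$ and $b=|\!\downarrow\rangle$, the monopoles are the points with $h_x=h_y=0$ and $h_z<0$. Near them $\beta_1\propto h_y+ih_x$, so Eq. (3) reduces to the formula of Ref. [3]. For $0<m_z<2t_0$ the only monopole is at $\mathbf k=0$ and has charge $-1$. Theorem 2 shows that exactly two quenches are required, where Ref. [3] uses three.

For $F\ge1$ the model is not of Dirac form. Write a generic $b$ as a symmetrized product of $2F$ spinors. Then $\beta_1$ is a product of $2F$ spin-1/2 overlaps (compare Ref. [15]), and Eq. (3) gives $\mathrm{Ch}_1=-2F$ in the same range of $m_z$. Since $\kappa(F_z)=2F\ge2$, one quench in a generic weak field detects this number from $\langle F_z\rangle$ alone.

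Second, take the four-band lattice Dirac model. In three dimensions, Theorem 3 replaces the four quenches of Ref. [3] by one, with the chiral operator as the observable. In four dimensions $\kappa(\gamma_0)=2$, so one quench and the same observable $\gamma_0$ replace five quenches. If $\gamma_0b=-b$ and $V=0$, our monopole condition $Pb=0$ again selects the zeros of the spin-orbit field with $h_0<0$.

*Experimental realization.—* The protocol needs a filled trivial band, a sudden change of on-site terms, and momentum-resolved readout of one polarization. The field $V$ consists of static shifts and couplings within the unit cell. It must be allowed to break the protecting symmetries, so the scheme is meant for quantum simulators rather than for actual superconductors.

At each momentum the signal is a sum of at most $L=N(N-1)+1$ exponentials. By Prony's method, $2L$ equally spaced samples determine it if their spacing is below $\pi/(E_N-E_1)$.

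Our theorems concern exact expectation values. We do not bound the number of shots or momenta needed in the presence of noise. Nearby frequencies must be resolved, which becomes harder for large $N$, and for weak $V$ when $H$ has degenerate bands.

*Conclusions.—* Placing the topological charges at dark points extends their dynamical detection from Dirac models to arbitrary band structures. It lowers the number of quenches from $d+1$ to one or two. The counts in Theorems 2 and 3 are optimal. Whether one quench can suffice for general $\mathbb Z_2$ invariants remains open, as does the optimal cost with noisy data.

---

## Supplementary Information

### I. Characterizing Topological Phases by Dark-State Charges

#### A. The charge formula

Regular monopoles are isolated, and the set of monopoles is closed. If all are regular, there are therefore finitely many.

Identify $\mathbb{CP}^{r-n}$ with the nonzero polynomials $f$ of degree at most $r-n$, up to scale. The manifold $T^{2n}\times\mathbb{CP}^{r-n}$ has real dimension $2r$. On it, the rank-$r$ bundle $\mathcal E\otimes\mathcal O(1)$ has the section
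$$\sigma(\mathbf k,[f]):\ f\mapsto f(M(\mathbf k))\,P(\mathbf k)b .$$
The signed number of nondegenerate zeros of a section equals the integral of the top Chern class [18]. With $x=c_1(\mathcal O(1))$, that integral is
$$\int\sum_i c_i(\mathcal E)\,x^{r-i}=\int_{T^{2n}}c_n(\mathcal E).$$

By definition, the zeros of $\sigma$ lie exactly over the monopoles. Over a regular monopole, $f$ must vanish at the $r-n$ occupied energies that are not dark. So there is a single zero, $f_0(z)=\prod_{j\le r,\ j\notin J}(z-E_j)$.

Near this zero, use monic polynomials as coordinates and a smooth eigenbasis as a frame. The components of $\sigma$ are $\sigma_j=f(E_j)\beta_j$.

- For $j\in J$, the derivative in $f$ vanishes, and the derivative in $\mathbf k$ is $f_0(E_j)\,d\beta_j$ with $f_0(E_j)\ne0$.
- For $j\notin J$, the derivatives in $f$ form a Vandermonde matrix with rows multiplied by $\beta_j\neq0$. This is a complex-linear isomorphism, so its real determinant is positive.

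The full Jacobian is block triangular, and its sign is that of Eq. (2). This proves Eq. (3).

#### B. Generic fields

The map $(\mathbf k,V)\mapsto H(\mathbf k)+V$ is a submersion into the Hermitian matrices. By parametric transversality [19], for almost every $V$ the map $M$, restricted to any coordinate subtorus, is transverse to any given finite family of submanifolds. The sets of matrices used below are semialgebraic, hence finite unions of submanifolds. We obtain two facts, each valid for almost every $V$.

**(G1)** A set of codimension $c$ is met in codimension at least $c$. It is missed if $c$ exceeds the dimension of the torus.

**(G2)** A null set is avoided at almost every $\mathbf k$. This follows from Fubini's theorem.

For simple spectra we write $M=U\,\mathrm{diag}(E)\,U^\dagger$, and count codimensions of conditions on eigenvectors in $U(N)$.

The map $U\mapsto U^\dagger b$ is a fibration over $S^{2N-1}$ with fibre $U(N-1)$. Hence for $|J|<N$,
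$$\mathcal U_J=\{U:\beta_j=0\text{ for }j\in J\}$$
is a connected analytic submanifold of codimension $2|J|$. A polynomial that is nonzero somewhere on $\mathcal U_J$ therefore vanishes only on a set of codimension at least $2|J|+1$ in $U(N)$.

**Lemma 1.** *For almost every $V$, every monopole on $T^{2n}$ is regular. Moreover the whole spectrum is simple there, and no empty band is dark.*

*Proof.* Consider the matrices whose eigenvalues have multiplicities $\mu_i$ and whose eigenspaces with $i\in I$, and only those, are orthogonal to $b$. By the von Neumann–Wigner count and the fibration above, they form a submanifold of codimension
$$c=\sum_i(\mu_i^2-1)+2\sum_{i\in I}\mu_i .$$
The span of the vectors $M^mb$, $m\geq0$, has dimension $N-\delta$, where $\delta=\sum_i(\mu_i-1)+|I|$. Thus
$$c-2\delta=\sum_i(\mu_i-1)^2+2\sum_{i\in I}(\mu_i-1)\ge0 .$$

At a monopole the occupied levels alone contribute at least $n$ to $\delta$. By (G1), only strata with $c\le2n$ are met. Hence $\delta=n$, all $\mu_i=1$, and the $n$ dark bands are occupied. Transversality to this stratum says that the Jacobian in Eq. (2) is nonzero. ∎

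This completes the proof of Theorem 1.

### II. Dynamical Detection of Topological Charges

#### A. Reading the signal

Recovering levels from frequencies is standard in Hamiltonian identification [20]. It is an instance of reconstructing a set from its differences [21], and we prove the version we need.

Call a spectrum *nonresonant* if it obeys no relation $\sum m_jE_j=0$ with integers $m_j$, not all zero, such that $\sum m_j=0$ and $\sum|m_j|\le6$. Its $N(N-1)/2$ positive differences are then distinct.

**Lemma 2.** *If $x_1<\dots<x_N$ has the same set of positive differences as a nonresonant spectrum, then it equals that spectrum up to a shift and a reflection.*

*Proof.* The largest difference is $\omega=E_N-E_1=x_N-x_1$. By nonresonance, the only pairs of positive differences that sum to $\omega$ are $\{E_i-E_1,\ E_N-E_i\}$ with $1<i<N$. So each $x_j-x_1$ with $1<j<N$ is of the type $E_i-E_1$ or of the type $E_N-E_i$.

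If both types occurred, subtraction would give $E_i+E_{i'}-E_1-E_N=E_a-E_{a'}$ for some $a,a'$. Since $1<i,i'<N$, the terms $E_1$ and $E_N$ cannot both cancel, so this is a forbidden relation. Hence only one type occurs, and the $N-2$ values exhaust it. ∎

Let $\Omega$ be the open set of momenta where the spectrum is simple.

**Lemma 3.** *Let $N\ge3$. For almost every $V$, the signal and the orientation bit determine the spectrum of $M_0$ everywhere, and the amplitudes $X_{lj}$, $l\ne j$, on $\Omega$.*

*Proof.* Call $\mathbf k$ *resolved* if its positive frequencies are the $N(N-1)/2$ differences of a nonresonant spectrum. This is a property of the data. It fails only if $M$ is resonant or some $X_{lj}$ with $l\neq j$ vanishes. Both conditions define null sets, because $O$ is not scalar. By (G2), almost every $\mathbf k$ is resolved and has $\tau\ne0$.

At a resolved momentum, any $N\times N$ Hamiltonian producing the signal has exactly these level differences. Lemma 2 then determines $\tau^2$. By continuity, $\tau^2$ is known everywhere. The only analytic square roots of $\tau^2$ on the connected torus are $\pm\tau$, and the bit selects one.

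The sign of $\tau$ removes the reflection ambiguity at almost every $\mathbf k$. There, $X_{lj}$ is the Fourier coefficient at frequency $E_l-E_j$. Eigenvalues are continuous everywhere and the $X_{lj}$ are continuous on $\Omega$, which gives the claim. ∎

#### B. One quench: Theorem 2(a)

Work on a coordinate subtorus $T^{2n}$ with $n\le r$. If $n=N-1$, the empty bundle is a line bundle. Then $c(\mathcal E)=(1-c_1(\mathcal E))^{-1}$, so $c_n=c_1^n$. Since $N\ge3$, it is enough to treat $n\le N-2$.

*Locating the dark sets.* Define
$$D_j=\{\mathbf k\in\Omega:\beta_j=0\},\qquad Z_j=\{\mathbf k\in\Omega:X_{lj}=0\text{ for all }l\ne j\}.$$
The set $Z_j$ is known from Lemma 3, and it contains $D_j$. By transversality, $D_j$ is a submanifold of codimension two, closed in $\Omega$.

We claim that $Z_j\setminus D_j$ has codimension at least three. At such a point, $O_{lj}=0$ for every band $l\ne j$ that is not dark. There are three cases.

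1. *No band is dark.* Then $u_j$ is an eigenvector of $O$. Since $\kappa\ge2$, each eigenspace of $O$ has dimension at most $N-2$. The codimension is at least four.

2. *At least two bands are dark.* The codimension is again at least four.

3. *Exactly one band $m$ is dark.* Pick $l\notin\{j,m\}$. It suffices to show that $O_{lj}$ is not identically zero on $\mathcal U_{\{m\}}$. Choose a unit vector $y$ with $\langle y|O|y\rangle\ne\langle b|O|b\rangle$, and choose $u_m$ orthogonal to $b$ and $y$. The compression of $O$ to $u_m^\perp$ is not scalar. So $u_m^\perp$ contains orthonormal vectors $u_l,u_j$ with $O_{lj}\ne0$.

The claim follows from (G1). Consequently $D_j$ is the set of points of $\Omega$ all of whose neighborhoods meet $Z_j$ in dimension $2n-2$. For $n=1$ this says simply that $D_j=Z_j$.

By Lemma 1, the monopoles are the points that lie in $n$ of the sets $D_1,\dots,D_r$. They are therefore known, together with their dark sets $J$.

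*Reading the charges.* Band $N$ is empty, so $\beta_N\ne0$ at a monopole. We show that $O_{Nj}$ is not identically zero on $\mathcal U_J$ for $j\in J$.

Some unit vector $u_j\perp b$ is not an eigenvector of $O$. Otherwise $O$ would act as a scalar on $b^\perp$, giving $\kappa\le1$. Let $u_N$ be the normalized component of $Ou_j$ orthogonal to $u_j$. Choose the other $n-1$ dark vectors orthogonal to $b$, $u_j$ and $u_N$, which is possible because $n-1\le N-3$. Completing the basis gives a point of $\mathcal U_J$ with $O_{Nj}\ne0$.

So $O_{Nj}=0$ has codimension at least $2n+1$ when imposed on $\mathcal U_J$, and by (G1) it does not occur at a monopole. Therefore
$$\Theta_j=X_{Nj}=(\bar\beta_NO_{Nj})\,\beta_j,\qquad j\in J,$$
differs from $\beta_j$ by a smooth nonvanishing factor. The sign of the Jacobian of $\boldsymbol\Theta$ is the charge, and Eq. (3) gives $\int c_n$. ∎

#### C. Two quenches: Theorem 2(b)

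This argument works for any non-scalar $O$. Put $\alpha_j=\langle u_j|\psi\rangle$ and $\zeta_j=\alpha_j/\beta_j$. The amplitudes $X^\psi_{lj}$ of the second signal satisfy, at almost every $\mathbf k$,
$$Y_{lj}\equiv X^\psi_{lj}/X_{lj}=\bar\zeta_l\zeta_j\qquad(l\ne j). \tag{S1}$$

*At least three bands.* For distinct $j,l,m$ we have $|\zeta_j|^2=|Y_{lj}Y_{mj}/Y_{lm}|$. So the $\zeta_j$ are known up to a common phase.

On $\mathcal U_J$, the function $\alpha_j$ with $j\in J$ is not identically zero, because $\psi$ is not parallel to $b$. Neither is $\alpha_N$, as one sees by taking $u_N=b$. By (G1), both are nonzero at every monopole.

If $|\zeta_j|\to\infty$ at a point of $\Omega$, then $\beta_j=0$ there. At a monopole the converse holds for $j\in J$. The monopoles are thus exactly the points of $\Omega$ where $n$ occupied $|\zeta_j|$ diverge. Near each of them,
$$\Theta_j=\frac1{Y_{Nj}}=\frac{\bar\beta_N}{\bar\alpha_N\alpha_j}\,\beta_j$$
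extends smoothly and gives the charge as before.

*Two bands.* Up to a phase, $\psi=\cos\theta\,b+\sin\theta\,a$ with $a\perp b$ and $0<\theta<\pi/2$. Let $\eta=\langle u_1|a\rangle/\langle u_1|b\rangle$, which determines both eigenprojectors. Orthogonality of $u_1$ and $u_2$ gives
$$Y_{21}=\cos2\theta+\sin\theta\cos\theta\,(\eta-\eta^{-1}),\qquad \tau=\frac{E_2-E_1}{2}\,\frac{|\eta|^2-1}{|\eta|^2+1}.$$
The data fix $E_2-E_1$, and they fix $\eta$ up to $\eta\to-1/\eta$. This replacement reverses $\tau$, so $\tau^2$ is known. As in Lemma 3, the bit fixes $\tau$. It therefore fixes $M_0$ almost everywhere, and by continuity everywhere. ∎

*Omitting the bit.* The signals of $(M,O,b,\psi)$ coincide with those of $(-\bar M,\bar O,\bar b,\bar\psi)$. At half filling, the wrong bit therefore makes the procedures return the classes of the mirror, to which the theorem also applies for almost every $V$. The occupied bundle of the mirror is $\overline{\mathcal E^\perp}$, and
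$$\mathrm{ch}_n(\overline{\mathcal E^\perp})=(-1)^{n+1}\mathrm{ch}_n(\mathcal E).$$

#### D. The lower bound: Theorem 2(c)

If $\kappa=1$, we may shift and rescale so that $O=|o\rangle\langle o|$. Choose the phase of $o$ and a basis so that $b$ and $o$ are real. Let $R$ be a real symmetric orthogonal matrix that exchanges them, and set $M'=RM^{T}R$. Then
$$\langle o|e^{-iM't}|b\rangle=\langle b|e^{-iM^Tt}|o\rangle=\langle o|e^{-iMt}|b\rangle ,$$
so the signals agree. The spectra also agree. The occupied bundle of $M'$ is isomorphic to $\bar{\mathcal E}$, so $c_n'=(-1)^nc_n$.

For $N\ge3$ the two Hamiltonians have the same $\tau$. For $N=2$ we replace $M'$ by its mirror if the bits differ, which preserves both the signal and $c_1'$.

These maps preserve the gap, and they act on constant fields by isometries. A generic choice of $V$ therefore does not remove the ambiguity. ∎

### III. Chiral Phases and Other Invariants

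Put $w_j=|\beta_j|^2$ and $W=\mathrm{diag}(w_j)$. If $Ob=0$, every row of the matrix $X$ sums to zero. Its diagonal is then determined by its off-diagonal entries.

#### A. Proof of Theorem 3

For $r=1$ and $d\ge3$ the winding number vanishes, so let $r\ge2$. Measuring $S$ is equivalent to measuring the projector $Q=(1-S)/2$, and $Qb=0$.

Denote the blocks of $V$ by $V_A$, $V_B$ and $V_{AB}$. For almost every $V$:

- $V_A$ and $V_B$ have simple spectra;
- $b$ overlaps every eigenvector of $V_A$;
- $\mathrm{tr}V_A\ne\mathrm{tr}V_B$.

The singular values of $q$ are at least $\Delta/2$. Hence $\tilde q=q+V_{AB}$ is homotopic to $q$ through invertible matrices.

*Step 1: an independence property.* For almost every $U$, the $2r$ matrices $Q|u_m\rangle\langle u_m|Q$ are linearly independent. Since this is a polynomial condition, one example suffices.

Rank-one projectors span the $r\times r$ Hermitian matrices, and $r^2\ge2r$. So there are $2r$ vectors $y_m$ that span $\mathbb C^r$ and have independent $y_my_m^\dagger$. Multiply them by $(\sum_m y_my_m^\dagger)^{-1/2}$, which preserves independence. They become the columns of an $r\times2r$ matrix with orthonormal rows, and this matrix can be completed to a unitary.

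*Step 2: the weights.* By (G2), almost every $\mathbf k$ is resolved and has the property of Step 1. Fix such a momentum. Let $H'$ be a chiral matrix such that $M'=H'+V$ gives the same signal.

By Lemma 2, either $M'$ or its mirror has the spectrum of $M$ up to a shift $c$. Here the mirror is taken in a basis adapted to the sublattices in which $b$ is real. Call this matrix $M''$, and let $W''$ be its weights. It has the same matrix $X$ as $M$.

The identity $Q^2=Q$ gives a linear system for the inverse weights,
$$XW^{-1}X=X. \tag{S2}$$
Subtracting the same equation for $W''$ yields
$$\sum_m\Big(\frac{w_m}{w''_m}-1\Big)Q|u_m\rangle\langle u_m|Q=0 .$$
By Step 1, $W''=W$.

*Step 3: the basis.* Choose the eigenvector phases so that $\beta_j=\beta''_j=\sqrt{w_j}$. Then $Q$ and $b$ have the same components in the two eigenbases. Hence $M''=gMg^\dagger+c$, with a block-diagonal unitary $g=g_A\oplus g_B$ that fixes $b$.

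If $M''$ were the mirror of $M'$, the traces of the two diagonal blocks would give $-2\,\mathrm{tr}V_A=rc=-2\,\mathrm{tr}V_B$. This is excluded. So $M''=M'$, and the total trace gives $c=0$.

Now $g_A$ commutes with $V_A$ and fixes $b$, so $g_A=1$. Also $g_B$ commutes with $V_B$, so it is diagonal in the eigenbasis of $V_B$.

*Step 4: the invariant.* Two chiral Hamiltonians with the same data thus satisfy $\tilde q'=\tilde qG$ at almost every $\mathbf k$, with $G$ a diagonal unitary. By continuity, $G=\tilde q^{-1}\tilde q'$ is a smooth diagonal unitary everywhere.

The winding number is additive under products. For diagonal $G$ and $d\ge3$, the form $(G^{-1}dG)^d$ vanishes. Therefore $\nu[q']=\nu[q]$. ∎

#### B. Proof of Theorem 4

The case $N=2$ was settled in Sec. II C. Let $N\ge3$, and shift $O$ so that its lowest eigenvalue is zero. At almost every $\mathbf k$ we know the spectrum of $M_0$, the whole matrix $X$, and the $\zeta_j$ up to a common phase. All $X_{lj}$ with $l\ne j$ are nonzero there. It remains to find $W$.

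*Step 1: finitely many candidates.* The argument follows the finiteness proofs for inverse eigenvalue problems [22]. Any admissible weights $W'$ sum to one and make $W'^{-1}X$ similar to $O$. With $v_j=1/w'_j$, these conditions read
$$\sum_{|I|=m}\det X_{II}\prod_{i\in I}v_i=e_m(O)\quad(1\le m<N),\qquad \prod_jv_j=\sum_j\prod_{l\ne j}v_l .$$
Here $e_m(O)$ is the $m$th elementary symmetric function of the eigenvalues of $O$.

The matrix $X$ is positive semidefinite, and its kernel is spanned by $(1,\dots,1)$. Its proper principal minors are therefore positive. If a complex vector $v$ has exactly $m\ge1$ nonzero entries, the leading form of degree $m$ in this system is nonzero at $v$. So the system has no solutions at infinity, and hence only finitely many solutions.

*Step 2: excluding false candidates.* Normalization of $\psi$ requires $\sum_jw'_j|\zeta_j|^2=1$. With $\Lambda=W'W^{-1}-1$, this condition is
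$$\langle\psi|U\Lambda U^\dagger|\psi\rangle=0. \tag{S3}$$

Replace $U$ by $GU$, where $G$ is a unitary that commutes with $O$ and fixes $b$. This changes neither $X$ nor $W$, so the finite list of candidates $\Lambda$ stays the same. The left side of Eq. (S3) becomes a trigonometric polynomial in the phases of $G$.

Since $\psi$ overlaps every eigenvector of $O$, this polynomial vanishes identically only if $U\Lambda U^\dagger$ commutes with $O$. All $O_{lj}$ with $l\ne j$ are nonzero, so $\Lambda$ would then be scalar. Normalization would give $W'=W$.

Each false candidate therefore passes Eq. (S3) only for a null set of $G$. By Fubini's theorem and invariance of Haar measure, $W$ is unique for almost every $U$. By (G2), it is unique at almost every $\mathbf k$.

*Step 3: reconstruction.* In the gauge $\beta_j=\sqrt{w_j}$ we now know $U^\dagger OU$. We also know $U^\dagger\psi$ up to a phase. A unitary that commutes with $O$ and preserves the ray of $\psi$ is scalar, so $U$ is known up to a phase. This gives $M_0$ almost everywhere, and by continuity everywhere. Subtracting the traceless part of $V$ gives that of $H$.

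Finally, let $H$ be chiral and $[O,S]=0$. Work in the eigenbasis of $O$, with phases chosen so that $\psi$ is real. The two values of the bit return $M_0$ and $-\bar M_0$. These have opposite values of $\mathrm{tr}(SM_0)=\mathrm{tr}(SV)$, which is known and is nonzero for almost every $V$. This selects $M_0$. ∎
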